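\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\symb}[1]{\mathtt{#1}}
\newcommand{\bits}{\{\symb{0},\symb{1}\}}
\newcommand{\define}[1]{\textbf{#1}}
\newcommand{\rev}[1]{#1^{\mathrm{rev}}}
\newcommand{\step}{\xrightarrow{\,o\,}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title{Self-simulation with two stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barbieri, Sablik and Salo proved that if $\Gamma$ is a direct product of two finitely generated non-amenable groups, then all effectively closed actions of $\Gamma$ are topological factors of $\Gamma$-subshifts of finite type. We give a short proof which needs no Wang tiles, computation grids or synchronization. One element of a non-amenable group can encode a stack, so one element of $\Gamma$ can encode the whole memory of a two-stack machine. Our subshift just records in which states each element is visited. Nothing is assumed about the word problem.

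\medskip
\noindent\emph{Keywords:} symbolic dynamics, effectively closed actions, non-amenable groups, subshifts of finite type, two-stack machines.

\smallskip
\noindent\emph{MSC2020:} \textit{Primary:} 37B10. \textit{Secondary:} 37B05, 20F10.
\end{abstract}

\maketitle

\section{Introduction}

Simulation theorems say that finitely many constraints can do the work of an algorithm. The model for such results is Higman's embedding of recursively presented groups into finitely presented ones~\cite{Higman}. Its counterpart in dynamics is due to Hochman~\cite{Hochman}, who obtained every effectively closed $\ZZ$-action as a factor of a subaction of a $\ZZ^3$-subshift of finite type. In both cases the simulation takes place in a larger group. Barbieri, Sablik and Salo~\cite{BSS} discovered that some groups need no extra room.

\begin{definition}
A finitely generated group $\Gamma$ is \define{self-simulable} if for each effectively closed action $\Gamma\curvearrowright X\subseteq\bits^\NN$ there are a $\Gamma$-subshift of finite type $Z$ and a topological factor map $Z\to X$.
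\end{definition}

\begin{theorem}[Theorem 1.2 of~\cite{BSS}]\label{thm:main}
If $\Gamma_1$ and $\Gamma_2$ are finitely generated non-amenable groups, then $\Gamma_1\times\Gamma_2$ is self-simulable.
\end{theorem}

The other examples in~\cite{BSS}, such as Thompson's $V$ and $\operatorname{SL}_n(\ZZ)$ for $n\geq 5$, are derived from this theorem. The purpose of this note is to give it a simpler proof.

The original argument first encodes paradoxical decompositions in a subshift of finite type, which attaches an $\NN^2$-grid to each group element. On each grid, Wang tiles draw the space-time diagram of a machine that tests an infinite input, consisting of a point and its images under the generators. A further layer copies this input along antidiagonals, so that neighboring grids can be compared. The extension to graph products by Blot and Salo~\cite{BlotSalo} also works with embedded grids and diagonal synchronization, and we know of no earlier proof that avoids them.

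The proof given here draws no space-time diagram. It rests on two observations.

\begin{itemize}
\item Stacks can be placed in a non-amenable group so that pushing and popping are bounded jumps. An element of $\Gamma_1\times\Gamma_2$ then holds two stacks, which is to say a Turing tape, and a computation is a walk in the group. We label each element by a set of states. Closure of these labels under computation is one local implication per instruction.
\item The machine can deliver its own output. It turns a prefix of $x$ into a prefix of $sx$, crosses $\Gamma_1$ with this word on the second stack, and crosses $\Gamma_2$ with it on the first. This leaves nothing to synchronize, and membership in $X$ needs no separate test.
\end{itemize}

Let us indicate what is borrowed. From~\cite{BSS} we keep the idea of recording bounded injections of each factor in a layer which is constant along the other factor. Disjoint trees rooted at all elements of a non-amenable group were used by the same authors in~\cite{BSSfree}, and paradoxical decompositions were turned into subshifts by Jeandel in~\cite{Jeandel}. The simulation of a tape by two stacks is textbook material~\cite[Section 7.8]{HU}. Expressing reachability by one implication per instruction goes back to Aanderaa and B\"orger, see~\cite[Chapter 2]{BGG}, and labeling cells by sets of states is the usual way to pass from walking automata to tilings~\cite{KariMoore,SaloTorma}. Our contribution is to combine these ideas so that they replace the grid construction. Beyond the definitions, the only result we quote is Hall's marriage theorem.

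Section~\ref{sec:prelim} fixes the definitions, Section~\ref{sec:stacks} places stacks in a group, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. We close with some comments in Section~\ref{sec:perspectives}.

\section{Preliminaries}\label{sec:prelim}

We write $F\Subset G$ when $F$ is a finite subset of $G$. The empty word is $\varepsilon$, the reversal of a word $w$ is $\rev{w}$, and $[w]$ is the set of infinite sequences with prefix $w$. Groups act on the left by homeomorphisms, and a \define{topological factor map} is a continuous equivariant surjection.

\subsection{Shift spaces}

For a finite set $A$, a group $\Gamma$ acts on $A^\Gamma$ by $(\gamma z)(\gamma')=z(\gamma^{-1}\gamma')$. A set $Z\subseteq A^\Gamma$ is a \define{subshift of finite type (SFT)} if there are $F\Subset\Gamma$ and $\mathcal L\subseteq A^F$ such that $Z$ consists of those $z$ with $(z(\gamma f))_{f\in F}\in\mathcal L$ for all $\gamma\in\Gamma$.

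\subsection{Effectively closed actions}

We follow~\cite[Section 2.2]{BSS}. Let $X\subseteq\bits^\NN$ be closed, and let $S\ni 1_\Gamma$ be a finite generating set of $\Gamma$. Given an action $\Gamma\curvearrowright X$, view $Y=\{(sx)_{s\in S}:x\in X\}$ as a set of sequences over the alphabet $\bits^S$, with one track for each generator. The action is \define{effectively closed} if the set of words $w$ with $[w]\cap Y=\varnothing$ is recursively enumerable.

We shall only access the action through the relations
\[ R_s=\{(u,v)\in\bits^*\times\bits^* : s([u]\cap X)\subseteq[v]\},\qquad s\in S. \]

\begin{lemma}\label{lem:relations}
Let $\Gamma\curvearrowright X$ be effectively closed and let $s\in S$.
\begin{enumerate}
\item The relation $R_s$ is recursively enumerable.
\item Let $x,y\in\bits^\NN$ be such that $y\in[v]$ whenever $(u,v)\in R_s$ and $x\in[u]$. Then $x\in X$ and $y=sx$.
\end{enumerate}
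\end{lemma}

\begin{proof}
(1) Consider the finitely many words $w$ of length $\max(|u|,|v|)$ whose track $1_\Gamma$ begins with $u$ and whose track $s$ does not begin with $v$. We have $(u,v)\in R_s$ exactly when $[w]\cap Y=\varnothing$ for all of them.

(2) If $x\notin X$, some prefix $u$ of $x$ satisfies $[u]\cap X=\varnothing$. Then $(u,\symb0)$ and $(u,\symb1)$ both lie in $R_s$, so $y\in[\symb0]\cap[\symb1]$, which is absurd. Thus $x\in X$. By continuity, for each prefix $v$ of $sx$ there is a prefix $u$ of $x$ with $(u,v)\in R_s$. Hence $y=sx$.
\end{proof}

\section{Stacks in non-amenable groups}\label{sec:stacks}

In this section $G$ is a group, $\Sigma$ is a finite alphabet, and $\Lambda=\Sigma\cup\{\#\}$ where $\#\notin\Sigma$.

\begin{definition}
A \define{pointer system} on $G$ with jumps in $K\Subset G$ is any map $G\times\Lambda\to G$, written $(g,a)\mapsto g*a$, such that $g*a\in gK$ for all $g$ and $a$.
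\end{definition}

\begin{lemma}\label{lem:hall}
A non-amenable group admits an injective pointer system.
\end{lemma}

\begin{proof}
This is the standard doubling argument, compare~\cite[Section 4.9]{CC}. Non-amenability is the failure of the F\o lner condition: there are $K_0\Subset G$ and $\delta>0$ with $|FK_0|\geq(1+\delta)|F|$ for all $F\Subset G$. A large power $K$ of $K_0$ then satisfies $|FK|\geq|\Lambda||F|$ for all $F\Subset G$. Hall's theorem~\cite{Hall} states that an indexed family of finite sets has distinct representatives if, for every $n$, any $n$ of its members cover at least $n$ points. Apply it to the sets $gK$, indexed by $(g,a)\in G\times\Lambda$, and let $g*a$ be the representative of index $(g,a)$.
\end{proof}

A \define{stack} over $G$ is a formal expression $p=g\#w$, with \define{base} $g\in G$ and \define{content} $w\in\Sigma^*$. Its top is at the right end. Given a pointer system, the \define{address} $\underline p\in G$ of $p$ is found by starting at the base and following the pointers:
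\[ \underline{g\#}=g*\#,\qquad \underline{pa}=\underline p*a\quad\text{for }a\in\Sigma. \]

We use three kinds of \define{operations}. Each operation $o$ defines a relation $\step$ on stacks and, given a pointer system, a relation $\step$ on $G$. They are listed below, where $p$ ranges over all stacks and $g$ over all of $G$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c}
\text{operation }o & \text{on stacks} & \text{on }G\\ \hline
\texttt{push}(a),\ a\in\Sigma & p\to pa & g\to g*a\\
\texttt{pop}(a),\ a\in\Sigma & pa\to p & g*a\to g\\
\texttt{move}(t),\ t\in G & g\#\to(gt)\# & g*\#\to(gt)*\#
\end{array}
\]
In particular, a stack can be moved only when its content is empty.

\begin{lemma}\label{lem:address}
Fix a pointer system on $G$.
\begin{enumerate}
\item If $p\step p'$, then $\underline p\step\underline{p'}$.
\item Suppose the pointer system is injective. Then distinct stacks have distinct addresses, and whenever $\underline p\step g'$ there is a stack $p'$ with $p\step p'$ and $\underline{p'}=g'$.
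\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is read off the table. In (2), the element $g*a$ determines $g$ and $a$. So the address of a stack determines its last symbol, together with the base if this symbol is $\#$, or the address of the remaining stack otherwise. By induction on the length, it determines the stack.

Now let $\underline p\step g'$. For $\texttt{push}(a)$, take $p'=pa$. For $\texttt{pop}(a)$ we have $\underline p=g'*a$, so $p=p'a$ with $\underline{p'}=g'$. For $\texttt{move}(t)$ we have $\underline p=g*\#$ and $g'=(gt)*\#$ for some $g$, so $p=g\#$ and we take $p'=(gt)\#$.
\end{proof}

\section{Self-simulation}\label{sec:proof}

Let $\Gamma=\Gamma_1\times\Gamma_2$ be as in Theorem~\ref{thm:main}. Fix an effectively closed action $\Gamma\curvearrowright X\subseteq\bits^\NN$, with $S$ and $R_s$ as in Section~\ref{sec:prelim}.

\subsection{The machine}

\begin{definition}
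A \define{two-stack machine} consists of a finite alphabet $\Sigma\supseteq\bits$, a finite set of states $Q$ with a distinguished element $\iota$, and a finite set of \define{instructions} $(q,i,o,q')$, where $q,q'\in Q$, $i\in\{1,2\}$ and $o$ is an operation over $\Gamma_i$.
\end{definition}

A \define{snapshot} is a triple $(q,p_1,p_2)$, where $q\in Q$ and $p_i$ is a stack over $\Gamma_i$. If $(q,i,o,q')$ is an instruction and $p_i\step p_i'$, the machine can make a \define{step} which replaces $q$ by $q'$ and $p_i$ by $p_i'$. A snapshot may allow several steps or none. A \define{round} is a nonempty sequence of steps that starts in state $\iota$ and ends at the first return to $\iota$. For $\gamma=(g,h)\in\Gamma$ and $u\in\bits^*$ we write
\[ \langle\gamma,u\rangle=(\iota,\ g\#u,\ h\#). \]

\begin{lemma}\label{lem:machine}
There is a two-stack machine such that, for all $\gamma$ and $u$, the possible ends of a round from $\langle\gamma,u\rangle$ are exactly the snapshots $\langle\gamma s^{-1},v\rangle$ with $s\in S$ and $(u,v)\in R_s$.
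\end{lemma}

\begin{proof}
By Lemma~\ref{lem:relations}(1), for each $s\in S$ there is a Turing machine $\mathcal M_s$ that accepts $u\$w$ if and only if $(u,\rev w)\in R_s$. We take it to start on the first blank after its input and never to leave its one-sided tape. Let $\Sigma$ consist of the tape symbols of these machines and a new symbol $\dagger$.

From $\iota$, with contents $(u,\varepsilon)$, our machine chooses $s=(s_1,s_2)\in S$ and runs the following program, using states other than $\iota$.
\begin{enumerate}
\item \textbf{Guess.} Push $\$$ on the first stack. Any number of times, choose a bit and push it on both stacks. Push $\dagger$ on the second stack. The contents are now $(u\$w,\,w\dagger)$, where $w\in\bits^*$ is arbitrary.
\item \textbf{Check.} Run $\mathcal M_s$, and continue only if it accepts. The cells left of the head are kept on the first stack. The other visited cells are kept on the second stack above $\dagger$, with the scanned cell on top, and a blank is pushed whenever $\dagger$ is exposed. Thus writing replaces the top of the second stack, and a head move transfers one letter between the stacks.
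\item \textbf{Cross $\Gamma_1$.} Pop the second stack down to and including $\dagger$. Pop letters from the first stack, then apply $\texttt{move}(s_1^{-1})$ to it. Since only an empty stack can move, the contents are now $(\varepsilon,w)$.
\item \textbf{Cross $\Gamma_2$.} Transfer letters from the second stack to the first, then apply $\texttt{move}(s_2^{-1})$ to the second stack. For the same reason the contents are now $(\rev w,\varepsilon)$. Return to $\iota$.
\end{enumerate}
With $v=\rev w$, the program can be completed exactly when $(u,v)\in R_s$, and it then ends at $\langle\gamma s^{-1},v\rangle$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Fix the machine of Lemma~\ref{lem:machine} and let $\Lambda=\Sigma\cup\{\#\}$. By Lemma~\ref{lem:hall}, each $\Gamma_i$ has an injective pointer system with jumps in some $K_i\Subset\Gamma_i$. Denote by $\mathcal P(Q)$ the power set of $Q$.

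\begin{definition}
Let $Z$ be the set of $z=(\kappa_1,\kappa_2,\mu)\in(K_1^\Lambda\times K_2^\Lambda\times\mathcal P(Q))^\Gamma$ that obey the following rules for all $(g,h)\in\Gamma$.
\begin{enumerate}
\item \textbf{Pointer rule:} $\kappa_1(g,h)$ depends only on $g$, and $\kappa_2(g,h)$ only on $h$. We thus obtain pointer systems $g*a=g\,\kappa_1(g,h)(a)$ on $\Gamma_1$ and $h*a=h\,\kappa_2(g,h)(a)$ on $\Gamma_2$.
\item \textbf{Step rule:} If $q\in\mu(g,h)$, then
\begin{itemize}
\item $q'\in\mu(g',h)$ whenever $(q,1,o,q')$ is an instruction and $g\step g'$,
\item $q'\in\mu(g,h')$ whenever $(q,2,o,q')$ is an instruction and $h\step h'$.
\end{itemize}
\item \textbf{Branching rule:} The indicator function $\chi$ of $\{\gamma\in\Gamma:\iota\in\mu(\gamma)\}$ satisfies
\[ \chi(g*\#,h*\#)=1\quad\text{and}\quad\chi(g,h)=\chi(g*\symb0,h)+\chi(g*\symb1,h). \]
\end{enumerate}
\end{definition}

Note that the pointer systems of a configuration are not required to be injective.

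\begin{claim}\label{claim:sft}
$Z$ is a subshift of finite type.
\end{claim}

\begin{proof}
The projections of $S$ generate the two factors. So the pointer rule amounts to the local conditions $\kappa_1(g,hs_2)=\kappa_1(g,h)$ and $\kappa_2(gs_1,h)=\kappa_2(g,h)$ for $(s_1,s_2)\in S$. An instance of the step rule compares two labels, each found from a common site by at most one translation $t$ and one pointer, and only finitely many $t$ occur in instructions. The branching rule follows at most one pointer in each factor. As jumps lie in $K_1$ and $K_2$, all rules are translates of finitely many conditions with finite support.
\end{proof}

The \define{address} of a snapshot $(q,p_1,p_2)$ is $(\underline{p_1},\underline{p_2})\in\Gamma$. We say the snapshot is \define{marked} in $z$ if $q\in\mu(\underline{p_1},\underline{p_2})$. Let $z\in Z$ and $\gamma\in\Gamma$. By the branching rule, $\langle\gamma,\varepsilon\rangle$ is marked. Moreover, exactly one of $\langle\gamma,u\symb0\rangle$ and $\langle\gamma,u\symb1\rangle$ is marked if $\langle\gamma,u\rangle$ is, and neither is marked otherwise. Hence there is a unique $x_\gamma(z)\in\bits^\NN$ such that
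\[ \langle\gamma,u\rangle\text{ is marked in }z\iff x_\gamma(z)\in[u]. \]
We define $\phi(z)=x_{1_\Gamma}(z)$.

\begin{claim}\label{claim:morphism}
The map $\phi$ is continuous, takes values in $X$ and is $\Gamma$-equivariant.
\end{claim}

\begin{proof}
Whether $\langle1_\Gamma,u\rangle$ is marked depends on finitely many coordinates of $z$, so $\phi$ is continuous. Shifting $z$ translates its pointers and labels together, so $x_\gamma(z)=\phi(\gamma^{-1}z)$.

By the step rule and Lemma~\ref{lem:address}(1), any step from a marked snapshot leads to a marked snapshot. Let $s\in S$ and $(u,v)\in R_s$ with $\phi(z)\in[u]$. Then $\langle1_\Gamma,u\rangle$ is marked, and by Lemma~\ref{lem:machine} so is $\langle s^{-1},v\rangle$. This means that $\phi(sz)\in[v]$. Lemma~\ref{lem:relations}(2) now gives $\phi(z)\in X$ and $\phi(sz)=s\phi(z)$. As $S$ generates $\Gamma$, the map $\phi$ is equivariant.
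\end{proof}

\begin{claim}\label{claim:onto}
The map $\phi\colon Z\to X$ is onto.
\end{claim}

\begin{proof}
Let $x\in X$. Choose $\kappa_1$ and $\kappa_2$ that obey the pointer rule and encode injective pointer systems. Call $\langle\gamma,u\rangle$ \define{correct} if $\gamma^{-1}x\in[u]$, and let $\mathcal R$ be the set of snapshots reachable from a correct one in zero or more steps. Put
\[ \mu(\gamma)=\{q\in Q:\text{some snapshot in $\mathcal R$ has state $q$ and address }\gamma\}, \]
and $z=(\kappa_1,\kappa_2,\mu)$. Distinct stacks have distinct addresses, so the marked snapshots are exactly those of $\mathcal R$.

If $\gamma^{-1}x\in[u]$ and $(u,v)\in R_s$, then $(\gamma s^{-1})^{-1}x=s\gamma^{-1}x\in[v]$. By Lemma~\ref{lem:machine}, a round from a correct snapshot therefore ends at a correct snapshot. It follows that
\begin{equation}\label{eq:correct}
\text{the marked snapshots in state $\iota$ are exactly the correct ones.}\tag{$\star$}
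\end{equation}

We check the step rule for an instruction $(q,1,o,q')$, the second stack being symmetric. If $q\in\mu(g,h)$, some $(q,p_1,p_2)\in\mathcal R$ has address $(g,h)$. If $g\step g'$, Lemma~\ref{lem:address}(2) gives $p_1'$ with $p_1\step p_1'$ and $\underline{p_1'}=g'$. Then $(q',p_1',p_2)\in\mathcal R$, so $q'\in\mu(g',h)$.

We turn to the branching rule. Its first equation holds because every $\langle\gamma,\varepsilon\rangle$ is correct. For the second, suppose that $(g,h)$ is the address of some $\langle\gamma,u\rangle$. By~\eqref{eq:correct}, the three terms are then the indicators of $[u]$, $[u\symb0]$ and $[u\symb1]$ evaluated at $\gamma^{-1}x$, and the equation holds. Suppose instead that $(g,h)$ is not such an address. Then neither is $(g*a,h)$ for $a\in\bits$, by Lemma~\ref{lem:address}(2) applied to $\texttt{pop}(a)$. So all three terms vanish, again by~\eqref{eq:correct}.

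Thus $z\in Z$, and~\eqref{eq:correct} shows that $\phi(z)=x$.
\end{proof}

By Claims~\ref{claim:sft},~\ref{claim:morphism} and~\ref{claim:onto}, the action $\Gamma\curvearrowright X$ is a topological factor of the subshift of finite type $Z$. Theorem~\ref{thm:main} follows.\qed

\section{Perspectives and questions}\label{sec:perspectives}

Non-amenability was needed only in Claim~\ref{claim:onto}, where it keeps different stacks from sharing an address. The machine never compares two group elements, which is why the word problem plays no role.

\begin{remark}
It is observed in~\cite{BBSS} that the groups of Theorem~\ref{thm:main} are in fact \define{strongly self-simulable}. This means the following. Let $\psi\colon F_k\to\Gamma$ be an epimorphism from a free group, let $F_k\curvearrowright X$ be effectively closed, and let $X'$ be the set of points fixed by $\ker\psi$. Then $\Gamma\curvearrowright X'$ is a factor of an SFT.

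Our proof gives this as well. Take $S\Subset F_k$, and let the machine move by $\psi(s)^{-1}$ instead of $s^{-1}$. The proof of Claim~\ref{claim:morphism} yields $\phi(\psi(s)z)=s\phi(z)$ for $s\in S$, so $\phi$ maps $Z$ equivariantly into $X'$. For $x\in X'$ the points $\gamma^{-1}x$ are well defined, and the proof of Claim~\ref{claim:onto} applies unchanged.
\end{remark}

The results of~\cite{BlotSalo} also cover graph products whose vertex groups are all amenable, such as the right-angled Artin group of a pentagon. Our argument does not apply to these as it stands, since there is no fixed pair of factors to hold the stacks.

\begin{question}
Can the self-simulability of these graph products be proved with a machine that passes its stacks from one subgroup to another as it walks?
\end{question}

\end{document}
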